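# Limit laws for the number of zeros of Gaussian power series with stationary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noda and Shirai found the second term in the expected number of zeros of a Gaussian power series with finitely dependent coefficients. We show that this term is the mean of a random term that does not concentrate, and we determine the variance and the limit law of the number of zeros. The results allow infinite-range dependence and spectral singularities of any real order greater than −1. If the largest order is α, the limit is normal for α<2 and is an explicit non-normal convolution for α=2. For α>2 the rescaled deficit of zeros converges almost surely to a sum of Weibull variables. We also find the mean deficit, which has a separate transition at α=1. The main tool is a decomposition of the zero count that holds for every nondeterministic stationary Gaussian sequence.

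## 1. Introduction

Let $(\xi_k)_{k\in\mathbb Z}$ be a centered, stationary, circularly symmetric complex Gaussian sequence with spectral measure $\mu\ne0$:
$$\mathbb E\,\xi_k\bar\xi_l=\int_{\mathbb T}\zeta^{l-k}\,\mathrm d\mu(\zeta),\qquad \mathrm d\mu=w\,\mathrm dm+\mathrm d\mu_s .$$
Here $m$ is normalized Lebesgue measure on the unit circle $\mathbb T$, and $\mu_s$ is singular. Let $N(r)$ be the number of zeros of $f(z)=\sum_{k\ge0}\xi_kz^k$ in $|z|<r$. Put
$$\varepsilon=1-r^2,\qquad D(r)=\frac{r^2}{\varepsilon}-\mathbb EN(r).$$
Limits are taken as $r\uparrow1$, and $\mathcal N$ denotes a standard real normal variable.

### Previous results

- For i.i.d. coefficients, Peres and Virág [PV] proved that $N(r)$ has the law of a sum of independent Bernoulli variables with parameters $r^{2k}$, $k\ge1$. Thus $D=0$, $\operatorname{Var}N(r)\sim1/(2\varepsilon)$, and $\sqrt{2\varepsilon}\,(N(r)-r^2/\varepsilon)\Rightarrow\mathcal N$.
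- For fractional Gaussian noise, Mukeru, Mulaudzi, Nzabanita and Mpanda [M] proved $D(r)=O(\varepsilon^{-1/2})$.
- Noda and Shirai [NS] proved $D\ge0$ in general. For finitely dependent sequences they obtained $D(r)\sim C\varepsilon^{-(1-1/(2k))}$, where $2k$ is the largest order of a zero of $w$. They computed $C$, with error terms, for 2-dependent sequences with real covariances and for $w$ proportional to $|1+\zeta|^{2n}$.
- Shirai found radial asymptotics for the intensity of zeros at points where $w$ is smooth [S1], and integral formulas for the correlation functions [S2]. Simulations in [S2], for truncated series with $w$ supported on a half circle, suggest unusual fluctuations.

To my knowledge these are the strongest results on this model. The results for dependent coefficients do not give the asymptotic variance or the limit law of $N(r)$. In a different model, with independent coefficients of unequal variances, Buckley and Nishry [BN] found a transition from normal to non-normal fluctuations.

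### New results

Consider spectral measures of Fisher–Hartwig type:
$$\mu_s=0,\qquad w(\zeta)=e^{\psi(\zeta)}\prod_{j=1}^J|\zeta-\zeta_j|^{\alpha_j}.\tag{FH}$$
Here $J\ge1$, the points $\zeta_j\in\mathbb T$ are distinct, $\alpha_j>-1$ (zero is allowed), and $\psi$ is real and Hölder continuous with exponent greater than $1/2$. This class contains all finitely dependent sequences and fractional Gaussian noise. Put
$$\alpha=\max_j\alpha_j,\qquad c_j=\lim_{\zeta\to\zeta_j}\frac{w(\zeta)}{|\zeta-\zeta_j|^{\alpha_j}}.$$

We shall see that for $\alpha_j>1$ the radial limit $X_j=\lim_{r\uparrow1}f(r\zeta_j)$ exists almost surely. These limits are centered and jointly complex Gaussian, with
$$\mathbb EX_j\bar X_k=\int\frac{w\,\mathrm dm}{(\zeta-\zeta_j)\overline{(\zeta-\zeta_k)}},\qquad A_j:=\mathbb E|X_j|^2>0.$$
When $\alpha>1$, define
$$\beta=1-\frac1\alpha,\qquad W=\frac{\Gamma(1-1/\alpha)}{\pi}\sum_{j:\,\alpha_j=\alpha}\Big(\frac{|X_j|^2}{c_j}\Big)^{1/\alpha}.$$
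The variable $W$ is positive and nonconstant.

**Theorem 1.** *Assume (FH).*

**(a) Limit law and variance.**

1. *If $\alpha<2$, then $\sqrt\varepsilon\,(N(r)-r^2/\varepsilon)\Rightarrow\mathcal N/\sqrt2$ and $\varepsilon\operatorname{Var}N(r)\to\frac12$.*
2. *If $\alpha=2$, then $\sqrt\varepsilon\,(N(r)-r^2/\varepsilon)\Rightarrow\mathcal N/\sqrt2-W$, with $\mathcal N$ independent of $W$, and $\varepsilon\operatorname{Var}N(r)\to\frac12+\operatorname{Var}W$.*
3. *If $\alpha>2$, then $\varepsilon^{\beta}(N(r)-r^2/\varepsilon)\to-W$ almost surely and in $L^2$. In particular $\operatorname{Var}N(r)\sim\varepsilon^{-2\beta}\operatorname{Var}W$.*

**(b) Mean.**
$$D(r)=\begin{cases}\Big(\dfrac1{2\pi}\displaystyle\sum_j\alpha_j\tan\frac{\pi\alpha_j}2+o(1)\Big)\log\dfrac1\varepsilon,&\alpha<1,\\[3mm]
\Big(\dfrac{\#\{j:\alpha_j=1\}}{2\pi^2}+o(1)\Big)\log^2\dfrac1\varepsilon,&\alpha=1,\\[3mm]
\Big(\dfrac1{\alpha\sin(\pi/\alpha)}\displaystyle\sum_{j:\,\alpha_j=\alpha}(A_j/c_j)^{1/\alpha}+o(1)\Big)\varepsilon^{-\beta},&\alpha>1.\end{cases}$$

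The next theorem assumes no regularity. Let $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ and $u(z)=\int P_z\,\mathrm d\mu$. If $\log w\in L^1$, let $h\in H^2$ be the outer function with $|h|^2=w$ on $\mathbb T$ and $h(0)>0$, and put $\ell=\log(u/|h|^2)\ge0$. Write $\langle F\rangle=\int F(r\zeta)\,\mathrm dm(\zeta)$, and let $\mathcal P=\sigma(\xi_k:k<0)$ be the past.

**Theorem 2.** *Assume only that $\log w\in L^1$. Then*
$$N(r)=N_0(r)-R(r)+\mathcal E(r).$$
*Here $N_0$ is the zero count of an i.i.d. Gaussian power series independent of $\mathcal P$, the variable $R(r)$ is $\mathcal P$-measurable with mean $D(r)$, and $\mathbb E[\mathcal E(r)\mid\mathcal P]=0$. For $r\ge1/2$ and $0<\theta<1$,*
$$\operatorname{Var}R(r)\le C\,\frac{\langle\ell\rangle^2}{\varepsilon^2},\qquad \mathbb E\,\mathcal E(r)^2\le C_\theta\,\frac{\langle\ell^{\theta/2}+\ell\rangle}{\varepsilon},\tag{1}$$
*with constants independent of $\mu$. Moreover $\mathbb E\,\mathcal E(r)^2=o(1/\varepsilon)$, and*
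$$\operatorname{Var}N(r)=\operatorname{Var}R(r)+\frac{1+o(1)}{2\varepsilon}.\tag{2}$$

**Corollary 3.** *For an arbitrary $\mu\neq0$, the following are equivalent:*

1. *$D(r)=o(\varepsilon^{-1/2})$.*
2. *$\sqrt{2\varepsilon}\,(N(r)-r^2/\varepsilon)\Rightarrow\mathcal N$, with convergence of the first two moments.*

For finitely dependent sequences, and more generally for analytic densities, the mean has a complete convergent expansion.

**Theorem 4.** *Let $\mu_s=0$ and let $w$ be real-analytic, with zeros $\zeta_j$ of orders $2k_j$. There are functions $\Phi_0,\Phi_j$, analytic near $0$, such that for small $\varepsilon$,*
$$D(r)=\Phi_0(\varepsilon)+\sum_j\varepsilon^{\frac1{2k_j}-1}\,\Phi_j(\varepsilon^{1/k_j}),\qquad \Phi_j(0)=\frac{(A_j/c_j)^{1/(2k_j)}}{2k_j\sin(\pi/(2k_j))}.$$

**Example 1.** For $w=|1+\zeta|^{2n}$ we have $c_1=1$ and $A_1=\binom{2n-2}{n-1}$. Then $\mathbb EW$ is the constant $D_n$ of [NS, Theorem 1.3]. For $n\ge2$, almost surely,
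$$N(r)=\frac{r^2}{1-r^2}-\Big(\frac{\Gamma(1-\frac1{2n})}{\pi}\,|f(-1)|^{1/n}+o(1)\Big)(1-r^2)^{-\frac{2n-1}{2n}},$$
where $f(-1)$ is the radial limit. For $n=1$ the limit law is not normal, and $\operatorname{Var}N(r)\sim(\frac14+\frac1\pi)/\varepsilon$.

**Example 2.** Fractional Gaussian noise with Hurst index $H\in(0,1)$ has
$$w(e^{i\varphi})=C_H\sin^2(\varphi/2)\sum_{k\in\mathbb Z}|\varphi+2\pi k|^{-1-2H}.$$
This satisfies (FH) with $J=1$, $\alpha=1-2H$ and $\psi\in C^1$. The central limit theorem holds, and for $H\ne1/2$ the bound of [M] improves to
$$D(r)\sim\frac{(1-2H)\cot\pi H}{2\pi}\log\frac1\varepsilon .$$

**Conventions.** We write $r=|z|$, and $\|\cdot\|_s$ is the norm of $L^s(\mathbb P)$. Let $B_z$ be the closed disc with center $z$ and radius $(1-|z|)/2$. Constants in Sections 2 and 3 do not depend on $\mu$.

## 2. Conditioning on the past

### 2.1 The mean

Since $\mathbb E|f(z)|^2=u(z)/\varepsilon$, the Edelman–Kostlan formula [HKPV, §2.4] gives, as in [NS],
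$$D(r)=-\frac r2\,\frac{\mathrm d}{\mathrm dr}\langle\log u\rangle=\frac1{4\pi}\iint_{|z|<r}|\nabla\log u|^2\,\mathrm dx\,\mathrm dy .\tag{3}$$
So $D$ is nonnegative and nondecreasing.

Jensen's inequality gives $\langle\log u\rangle\ge\int\log w\,\mathrm dm$. On the other hand, $u(r\zeta)\to w(\zeta)$ almost everywhere, and the functions $\log^+u(r\,\cdot)$ are uniformly integrable because $\langle u\rangle=\mu(\mathbb T)$. Fatou's lemma for $\log^-u$ now yields $\langle\log u\rangle\to\int\log w\,\mathrm dm\in[-\infty,\infty)$. Hence $\log w\in L^1$ if and only if $\int_{1/2}^1D(s)\,\mathrm ds<\infty$. In that case
$$\langle\ell\rangle=2\int_r^1D(s)\,\frac{\mathrm ds}s\longrightarrow0.\tag{4}$$

### 2.2 The Wold decomposition

Assume $\log w\in L^1$ and write $h=\sum_{n\ge0}h_nz^n$. The Wold–Kolmogorov decomposition [Do, Ch. XII] states that
$$\xi_k=\sum_{n\ge0}h_n\eta_{k-n}+\xi_k^s .$$
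The $\eta_k$ are i.i.d. standard complex Gaussians. The sequence $\xi^s$ is independent of them and has spectral measure $\mu_s$. The past $\mathcal P$ is generated by $\xi^s$ and $(\eta_k)_{k<0}$. Define
$$g(z)=\sum_{k\ge0}\eta_kz^k,\qquad p=f-hg,\qquad q=p/h .$$
Thus $f=h(g+q)$, and $h$ has no zeros in the disc. Let $N_0$ count the zeros of $g$.

Let $\mathcal I:H^2\to L^2(\mathbb P)$ be the linear isometry with $\mathcal I(\zeta^{n-1})=\eta_{-n}$ for $n\geq1$. Comparing coefficients gives
$$p(z)=\mathcal I(k_z)+\sum_{k\ge0}\xi^s_kz^k,\qquad k_z(\zeta)=\frac{h(\zeta)-h(z)}{\zeta-z}.\tag{5}$$
So $p$ and $q$ are $\mathcal P$-measurable, while $g$ is independent of $\mathcal P$. Also
$$V(z):=\varepsilon\|p(z)\|_2^2=u(z)-|h(z)|^2=\min_{c\in\mathbb C}\int|h-c|^2P_z\,\mathrm dm+\int P_z\,\mathrm d\mu_s ,$$
with the minimum attained at $c=h(z)$.

Harnack's inequality gives $\frac13P_z\le P_{z'}\le3P_z$ for $z'\in B_z$. The same inequalities therefore hold for $u$ and $V$. If $V\equiv0$, then $N=N_0$ and Theorem 2 is trivial. Otherwise $V>0$ everywhere, which we assume in the proof of Theorem 2. Put
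$$v=\frac V{|h|^2}=\varepsilon\|q\|_2^2,\qquad \delta=\sqrt{V/u}.$$
Then $\ell=\log(1+v)$ and $\delta^2=v/(1+v)\le\ell$. On $B_z$, the function $\delta$ stays within a factor $3$ of $\delta(z)$.

Cauchy's formula on $B_z$ gives the first of the estimates
$$\varepsilon\|F'(z)\|_2\le C\|F(z)\|_2\quad(F=f,g,p),\qquad \varepsilon|h'/h|\le\sqrt v .\tag{6}$$
The second follows from $h'(z)=\int\zeta\,(h(\zeta)-h(z))(\zeta-z)^{-2}\,\mathrm dm$ and the Cauchy–Schwarz inequality. By (6), at each point $z$ we can write
$$\frac{p}{\|p\|_2}=\chi,\qquad \frac{\varepsilon p'}{\|p\|_2}=\lambda_1\chi+\lambda_2\tilde\chi,\qquad|\lambda_1|,|\lambda_2|\le C,\tag{7}$$
where $\chi,\tilde\chi$ are independent standard complex Gaussians.

### 2.3 The random deficit

Write $\mathbb E_*=\mathbb E[\,\cdot\mid\mathcal P]$ and define
$$R=\frac{r^2}\varepsilon-\mathbb E_*N,\qquad \mathcal E=N-N_0-\mathbb E_*(N-N_0).$$
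This gives the decomposition in Theorem 2. It remains to prove the estimates.

**Lemma 5.** *Put $t=\varepsilon|q|^2=v|\chi|^2$. Then*
$$R(r)=\frac{\langle T\rangle}{\varepsilon},\qquad T=(1-e^{-t})\Big(r^2-\varepsilon\operatorname{Re}\frac{zq'}q\Big),\tag{8}$$
*and the first bound in (1) holds.*

*Proof.* By the argument principle, $N=\langle\operatorname{Re}\,[z(g'+q')/(g+q)]\rangle$ almost surely. The variable $g'(z)-\bar zg(z)/\varepsilon$ is centered and independent of $g(z)$. For $c\ne0$, averaging over the argument of $g(z)$ gives
$$\mathbb E\frac1{g(z)+c}=\frac{\mathbb P(|g(z)|<|c|)}c=\frac{1-e^{-\varepsilon|c|^2}}c,\qquad \mathbb E\frac{g(z)}{g(z)+c}=e^{-\varepsilon|c|^2}.$$
Therefore
$$\mathbb E_*N=\Big\langle \frac{r^2}\varepsilon e^{-t}+(1-e^{-t})\operatorname{Re}\frac{zq'}q\Big\rangle,$$
which is (8). Fubini's theorem applies because $\mathbb E|f'/f|\le C/\varepsilon$, by (6) and Hölder's inequality.

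Split $T=T_1+T_2$, where
$$T_1=(1-e^{-t})\Big(r^2-\varepsilon\operatorname{Re}\frac{zp'}p\Big),\qquad T_2=(1-e^{-t})\,\varepsilon\operatorname{Re}\frac{zh'}h .$$
By (7),
$$\mathbb ET_1^2\le C\int_0^\infty(1-e^{-vx})^2\Big(1+\frac1x\Big)e^{-x}\,\mathrm dx
=C\Big(\frac{2v^2}{(1+v)(1+2v)}+\log\frac{(1+v)^2}{1+2v}\Big)\le C\ell^2 .$$
By (6),
$$\operatorname{Var}T_2\le v\operatorname{Var}(e^{-t})=\frac{v^3}{(1+v)^2(1+2v)}\le\ell^2 .$$
Minkowski's inequality gives $\|R-\mathbb ER\|_2\le C\langle\ell\rangle/\varepsilon$. ∎

From now on, (8) defines $R(r)$ for all $r$ simultaneously.

## 3. The remainder

Fix $r\ge1/2$ and $\theta\in(0,1)$. On the circle $|z|=r$ define
$$Y(z)=\varepsilon\operatorname{Re}\Big[z\Big(\frac{f'}f-\frac{g'}g-\mathbf 1_{\{v\le1\}}\frac{h'}h\Big)\Big],\qquad b(z)=\big(\mathbb E_*|Y(z)|^{4/3}\big)^{3/4}.$$
The term containing $h$ is deterministic, so
$$\varepsilon\,\mathcal E=\langle Y\rangle-\mathbb E_*\langle Y\rangle .\tag{9}$$
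In general $Y(z)$ has infinite variance. We therefore combine pointwise $L^{4/3}$ bounds with $L^2$ bounds on short arcs.

### Step 1: pointwise bounds

We claim that
$$\mathbb E|Y|\le C_\theta\,\delta^\theta,\qquad \mathbb Eb^2\le C_\theta(\delta^\theta+\ell).\tag{10}$$
Put $G=\sqrt\varepsilon\,g$, $G_1=\varepsilon^{3/2}g'$, $Q=\sqrt\varepsilon\,q$ and $Q_1=\varepsilon^{3/2}q'$. Then $G$ is a standard complex Gaussian and $\|G_1\|_2^2\le2$. We use the elementary bound
$$\|(G+c)^{-1}\|_s\le\frac{C_s}{1+|c|}\qquad(c\in\mathbb C,\ 1\le s<2).\tag{11}$$

*Suppose $v\le1$.* By (6), $\|Q\|_2+\|Q_1\|_2\le C\delta$. For nonzero complex $x,y$ and $0<\sigma<1$,
$$|x^{-1}-y^{-1}|\le2|x-y|^\sigma\min(|x|,|y|)^{-1-\sigma}.$$
Hence
$$|Y|\le\Big|\frac{G_1+Q_1}{G+Q}-\frac{G_1}G\Big|\le\frac{|Q_1|}{|G+Q|}+2|G_1||Q|^\sigma\big(|G|^{-1-\sigma}+|G+Q|^{-1-\sigma}\big).$$
If $s\ge1$ and $(1+\sigma)s<2$, then (11) and Hölder's inequality give
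$$(\mathbb E_*|Y|^s)^{1/s}\le C_{s,\sigma}(|Q_1|+|Q|^\sigma).$$
The choices $(s,\sigma)=(1,\theta)$ and $(s,\sigma)=(4/3,\theta/2)$ prove (10) in this case.

*Suppose $v>1$.* Then $\delta^2>1/2$, and $\mathbb E|Y|\le C$ by (6) and Hölder's inequality. For the second bound, write
$$\varepsilon\frac{f'}f=\frac{\varepsilon(h'/h)G+G_1+\varepsilon^{3/2}p'/h}{G+Q}.$$
By (6), (7) and (11),
$$b\le C+C\,\frac{\sqrt v\,(1+|\chi|+|\tilde\chi|)}{1+\sqrt v\,|\chi|}.$$
Thus
$$\mathbb Eb^2\le C+C\int_0^\infty\frac{v(1+x)}{1+vx}\,e^{-x}\,\mathrm dx\le C\ell .$$
This proves (10).

### Step 2: short arcs

Partition $\mathbb T$ into equal arcs $I$ with $m(I)\asymp\varepsilon$, so short that $rI$ lies within distance $(1-r)/16$ of its midpoint $z_I$. Put $Z_I=\varepsilon^{-1}\int_I|Y(r\zeta)|\,\mathrm dm$. We claim that
$$\mathbb EZ_I^2\le C_\theta\,\delta(z_I)^\theta .\tag{12}$$

We use Landau's lemma [T, §3.9, Lemma α]. It states that if $F$ is holomorphic and $|F/F(z_0)|<e^M$ on $|z-z_0|\le\rho$, with $M>1$, then
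$$\Big|\frac{F'(z)}{F(z)}-\sum_a\frac1{z-a}\Big|\le\frac{CM}\rho\qquad(|z-z_0|\le\rho/4).$$
The sum runs over the zeros $a$ of $F$ with $|a-z_0|\le\rho/2$. By Jensen's formula there are at most $M/\log2$ of them.

Apply this to $F=f$ and $F=g$, with $z_0=z_I$, $\rho=(1-r)/4$, and
$$M=2+\log\max_{|z-z_I|\le\rho}|F(z)/F(z_I)| .$$
On $|z|=r$ we have $\operatorname{Re}\frac z{z-a}=\frac12+\frac{r^2-|a|^2}{2|z-a|^2}$, so $\langle|\operatorname{Re}\frac z{z-a}|\rangle\le1$. It follows that
$$\int_I|\operatorname{Re}(zF'/F)|\,\mathrm dm\le CM .$$

Cauchy's formula on $B_{z_I}$ and Harnack's inequality give $\mathbb E\max_{|z-z_I|\le\rho}|F|\le C\|F(z_I)\|_2$. Also $\mathbb E|F(z_I)|^{-1}=\sqrt\pi/\|F(z_I)\|_2$. By Cauchy–Schwarz, $\mathbb Ee^{M/2}\le C$. The term of $Y$ containing $h$ is bounded by $1$, by (6). Hence every moment of $Z_I$ is bounded by a constant depending only on its order.

Put $\lambda=\sqrt\theta$. By (10) with $\lambda$ in place of $\theta$, we have $\mathbb EZ_I\le C_\theta\,\delta(z_I)^\lambda$. Hölder's inequality gives
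$$\mathbb EZ_I^2\le(\mathbb EZ_I)^\lambda\big(\mathbb EZ_I^{(2-\lambda)/(1-\lambda)}\big)^{1-\lambda},$$
which proves (12). In particular $\langle|Y|\rangle\in L^2$, which justifies the use of Fubini's theorem below.

### Step 3: decorrelation

As in the Breuer–Major method [BM], we separate the linear Hermite component from the rest. The variables $U_1=G$ and $U_2=G_1-\bar zG$ are independent standard complex Gaussians. Let $U(z)$ be the standard Gaussian vector in $\mathbb R^4$ formed by the real and imaginary parts of $\sqrt2\,U_1$ and $\sqrt2\,U_2$. Given $\mathcal P$, the variable $Y(z)$ is a function of $U(z)$. Put
$$\mathbf a(z)=\mathbb E_*[Y(z)U(z)],\qquad\Lambda(z)=\mathbf a(z)\cdot U(z).$$
By Hölder's inequality, $|\mathbf a|\le Cb$.

We have
$$U_1(r\zeta)=\sum_{k\geq0}\sqrt\varepsilon\,r^k\eta_k\zeta^k,\qquad U_2(r\zeta)=\sum_{k\ge0}\big(\varepsilon^{3/2}kr^{k-1}-\sqrt\varepsilon\,r^{k+1}\big)\eta_k\zeta^{k-1}.$$
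All the deterministic coefficients here are $O(\sqrt\varepsilon)$, uniformly in $k$. Bessel's inequality therefore gives
$$\mathbb E_*\langle\Lambda\rangle^2\le C\varepsilon\langle b^2\rangle .\tag{13}$$

Take $|z|=|z'|=r$, and write $Y_z=Y(z)$, and similarly for $b$ and $\Lambda$. Let $\Sigma$ be the cross-covariance matrix of $U(z)$ and $U(z')$. Differentiating the kernel $(1-z\bar z')^{-1}$ of $g$, and using $\varepsilon\le|1-z\bar z'|$, gives
$$\|\Sigma\|\le\frac{C\varepsilon}{|1-z\bar z'|}.$$

If $\|\Sigma\|$ is below a small absolute constant, the law of $(U(z),U(z'))$ has a density $K_\Sigma$ with respect to the product of its marginals. Taylor expansion of the Gaussian density gives
$$|K_\Sigma(x,y)-1-x^{\mathsf T}\Sigma y|\le C\|\Sigma\|^2e^{(|x|^2+|y|^2)/16}.$$
The exponential lies in $L^4$ of the product measure. Hölder's inequality with exponents $4/3$ and $4$ then yields
$$\big|\operatorname{Cov}_*(Y_z,Y_{z'})-\mathbb E_*\Lambda_z\Lambda_{z'}\big|\le C\|\Sigma\|^2b_zb_{z'} .$$
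This applies whenever $|1-z\bar z'|\ge C_0\varepsilon$, for a large absolute constant $C_0$.

For the remaining pairs, use $|\mathbb E_*Y_z\,\mathbb E_*Y_{z'}|+|\mathbb E_*\Lambda_z\Lambda_{z'}|\le Cb_zb_{z'}$. Thus, for almost every pair,
$$\operatorname{Cov}_*(Y_z,Y_{z'})\le\mathbb E_*\Lambda_z\Lambda_{z'}+\frac{C\varepsilon^2b_zb_{z'}}{|1-z\bar z'|^2}+\mathbf 1_{\{|1-z\bar z'|<C_0\varepsilon\}}\,\mathbb E_*|Y_zY_{z'}| .$$

Integrate in both variables. The first term is bounded by (13). The second contributes at most $C\varepsilon\langle b^2\rangle$, because $2b_zb_{z'}\le b_z^2+b_{z'}^2$ and $\int|1-r^2\zeta|^{-2}\,\mathrm dm\le1/\varepsilon$. In the third, each arc $I$ interacts with a bounded number of arcs, so the contribution is at most $C\varepsilon^2\sum_I\mathbb E_*Z_I^2$.

Taking expectations and using (9), (10) and (12), we obtain
$$\varepsilon^2\,\mathbb E\mathcal E^2\le C_\theta\,\varepsilon\langle\delta^\theta+\ell\rangle\le C_\theta\,\varepsilon\langle\ell^{\theta/2}+\ell\rangle .$$
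This is the second bound in (1).

Since $\langle\ell^{\theta/2}\rangle\le\langle\ell\rangle^{\theta/2}$, equation (4) gives $\mathbb E\mathcal E^2=o(1/\varepsilon)$. Finally, $N_0-\mathbb EN_0+\mathcal E$ has conditional mean zero, so it is orthogonal to $R-\mathbb ER$. Together with $\operatorname{Var}N_0\sim1/(2\varepsilon)$, this proves (2) and completes the proof of Theorem 2. ∎

**Proof of Corollary 3.** Convergence of the mean in statement 2 is exactly statement 1. Conversely, assume statement 1. By §2.1, $\log w\in L^1$ and $\langle\ell\rangle=o(\sqrt\varepsilon)$. Theorem 2 then gives $\|R\|_2+\|\mathcal E\|_2=o(\varepsilon^{-1/2})$. Statement 2 follows from the Peres–Virág theorem for $N_0$. ∎

## 4. Proof of Theorem 1

Assume (FH). Constants may now depend on $w$. We have
$$h(z)=h_\psi(z)\prod_j(1-\bar\zeta_jz)^{\alpha_j/2},$$
where $h_\psi$ is outer with $|h_\psi|^2=e^\psi$ on $\mathbb T$. By Privalov's theorem on conjugate functions, $h_\psi$ is zero-free and $\tau$-Hölder on the closed disc for some $\tau\in(1/2,1)$.

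For $z$ in the disc, let $\zeta_j$ be a nearest singular point and put $d=|z-\zeta_j|\ge\varepsilon/2$. Then
$$|h(z)|^2\asymp d^{\alpha_j},\qquad |h(z)|^2\sim c_jd^{\alpha_j}\ \ (d\to0),\qquad\varepsilon|h'/h|\le C(\varepsilon^\tau+\varepsilon/d).\tag{14}$$
Put $L=\log(e/\varepsilon)$ and
$$\Omega(z)=\begin{cases}d^{-1},&\alpha_j<1,\\ d^{-1}\log(4/d),&\alpha_j=1,\\ d^{-\alpha_j},&\alpha_j>1.\end{cases}$$

### 4.1 Local estimates

**Lemma 6.**

1. *We have $\|q(z)\|_2^2\le C\,\Omega(z)$.*
2. *If $\alpha_j>1$, then $h/(\zeta-\zeta_j)\in H^2$. With $X_j:=\mathcal I(h/(\zeta-\zeta_j))$, there is $\kappa>0$ such that $\|p(z)-X_j\|_2\le Cd^\kappa$ near $\zeta_j$.*
3. *Let $z\to\zeta_j$ with $\varepsilon/d\to0$. If $\alpha_j<1$, then $d\,\|q(z)\|_2^2\to\frac{\alpha_j}2\tan\frac{\pi\alpha_j}2$. If $\alpha_j=1$, then $d\,\|q(z)\|_2^2\sim\frac1\pi\log\frac1d$.*

*Proof.* Write $a=\alpha_j$ and $\rho=|\zeta-\zeta_j|$. By (5), $\|p(z)\|_2^2=\int|k_z|^2\,\mathrm dm$.

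*Part 1.* If $|\zeta-z|\le d/2$, then $|h(\zeta)/h(z)-1|\le C(|\zeta-z|/d)^\tau$. Hence, for $0<\lambda\le1/2$,
$$\int_{|\zeta-z|\le\lambda d}|k_z|^2\,\mathrm dm\le C\lambda^{2\tau-1}d^{a-1}.\tag{15}$$
If $|\zeta-z|>\lambda d$, then $|\zeta-z|\ge c_\lambda(d+\rho)$, so
$$|k_z(\zeta)|^2\le C_\lambda\,\frac{w(\zeta)+d^a}{(d+\rho)^2}.\tag{16}$$
The function $w$ is integrable, and $w\le C\rho^a$ near $\zeta_j$. Taking $\lambda=1/2$, we find that $\|p(z)\|_2^2$ is $O(d^{a-1})$, $O(\log(4/d))$ or $O(1)$ according as $a<1$, $a=1$ or $a>1$. Now divide by $|h(z)|^2$.

*Part 2.* Put $k=h/(\zeta-\zeta_j)$ and choose $0<\kappa<\min(1,(a-1)/2)$. By (14) and (15), the set $|\zeta-z|\le d/2$ contributes $O(d^{a-1})$ to $\int|k_z-k|^2\,\mathrm dm$. Outside this set,
$$|k_z-k|^2=\Big|\frac{h(\zeta)(z-\zeta_j)}{(\zeta-z)(\zeta-\zeta_j)}-\frac{h(z)}{\zeta-z}\Big|^2\le C\,\frac{w\,d^{2\kappa}}{\rho^{2+2\kappa}}+\frac{Cd^a}{(d+\rho)^2}.$$
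The integral of the right side is $O(d^{2\kappa})$. So $k_z\to k$ in $H^2$ at the stated rate.

*Part 3, $a=1$.* The region $\rho\le2d$ contributes $O(1)$ to $\int|k_z|^2\,\mathrm dm$. On $\rho>2d$, the function $h(z)/(\zeta-z)$ has bounded $L^2(m)$ norm, and
$$\int_{\rho>2d}\frac{w\,\mathrm dm}{|\zeta-z|^2}=\int_{\rho>2d}\frac w{\rho^2}\Big(1+O\Big(\frac d\rho\Big)\Big)\mathrm dm\sim\frac{c_j}\pi\log\frac1d .$$
Divide by $|h(z)|^2\sim c_jd$.

*Part 3, $a<1$.* Write $z=r\zeta_je^{i\varphi}$, so that $|\varphi|\sim d$. Suppose $\varphi>0$; the other sign conjugates the limit function below. Substitute $\zeta=\zeta_je^{i\varphi x}$. For fixed $x\ne0$ we have $h(\zeta)/h(z)\to x^{a/2}$, where $\arg x\in\{0,\pi\}$. Therefore
$$d\,\|q(z)\|_2^2\to\frac{I_a}{2\pi},\qquad I_a=\int_{\mathbb R}\frac{|x^{a/2}-1|^2}{(x-1)^2}\,\mathrm dx .$$
To justify the limit, note that by (15) the region $|\zeta-z|\le\lambda d$ contributes $O(\lambda^{2\tau-1})$. The complement of a fixed neighborhood of $\zeta_j$ contributes $O(d^{1-a}+d)$. On the rest, (16) supplies the integrable majorant $C_\lambda(1+|x|^a)(1+|x|)^{-2}$. Let $d\to0$ and then $\lambda\to0$.

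It remains to compute $I_a$. In the upper half-plane, the Poisson integrals of $|x|^a$ and $x^{a/2}$ at $e^{i\phi}$ are $\cos(a\phi-\pi a/2)/\cos(\pi a/2)$ and $e^{ia\phi/2}$. Hence
$$\frac{\sin\phi}\pi\int_{\mathbb R}\frac{|x^{a/2}-e^{ia\phi/2}|^2}{|x-e^{i\phi}|^2}\,\mathrm dx=\frac{\cos(a\phi-\pi a/2)}{\cos(\pi a/2)}-1 .$$
Dividing by $\phi$ and letting $\phi\downarrow0$ gives $I_a=\pi a\tan(\pi a/2)$. ∎

**Lemma 7.** *Almost surely there is a finite random constant $C$ such that*
$$|g|\le CL\varepsilon^{-1/2},\qquad|q|+\varepsilon|q'|\le CL\,\Omega^{1/2},$$
*and, near each $\zeta_j$ with $\alpha_j>1$,*
$$|p-X_j|+\varepsilon|p'|\le CLd^\kappa .$$

*Proof.* Cover the unit disc by discs $|z-z_i|\le(1-|z_i|)/8$ with $\sum_i(1-|z_i|)^2<\infty$. Let $F$ be a centered Gaussian analytic function with $\|F\|_2\le\sigma_i$ on $B_{z_i}$. By Cauchy's formula, the variable
$$\frac{F^{(n)}(z_i)}{n!}\Big(\frac{1-|z_i|}2\Big)^n$$
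has variance at most $\sigma_i^2$. Its modulus exceeds $\sigma_i\big(n+2\log\frac1{1-|z_i|}\big)^{1/2}$ with probability at most $e^{-n}(1-|z_i|)^2$. These probabilities are summable in $(n,i)$. The Borel–Cantelli lemma and summation of the Taylor series give $|F|+\varepsilon|F'|\le CL\sigma_i$ on the $i$-th disc of the cover.

Apply this to $g$, $p$ and $p-X_j$. The bounds of Lemma 6 vary by a bounded factor on each $B_{z_i}$. Use (14) to pass from $p$ to $q$. ∎

If $\alpha_j>1$, Lemma 7 and (14) show that $(hg)(r\zeta_j)\to0$ and $p(r\zeta_j)\to X_j$ almost surely. So $X_j$ is the radial limit of $f$. The covariance formula in Section 1 holds because $\mathcal I$ is an isometry.

### 4.2 The limit of the random deficit

**Proposition 8.** *If $\alpha>1$, then $\varepsilon^\beta R(r)\to W$ almost surely and in $L^2$.*

*Proof.* Fix an outcome for which Lemma 7 holds and all the $X_j$ are nonzero. For each $j$ with $\alpha_j>1$, let $I_j$ be the part of the circle $|z|=r$ where $|z-\zeta_j|\le L^{-2/\kappa}$.

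Off these arcs, the inequality $1-e^{-t}\le t$ gives
$$|T|/\varepsilon\le|q|^2+\varepsilon|q||q'|\le CL^2\,\Omega .$$
So this region contributes at most a fixed power of $L$ to (8).

On $I_j$, put $a=\alpha_j$ and $\lambda=|X_j|^2/c_j$. By Lemma 7 and (14), uniformly on $I_j$,
$$t=(1+o(1))\,\varepsilon\lambda d^{-a},\qquad\varepsilon q'/q=o(1)+O(\varepsilon/d).$$
In particular $T$ is bounded on $I_j$, so the part where $d\le\varepsilon L$ contributes $O(L)$ to $R$. On the rest of $I_j$ we have $T=(1+o(1))(1-e^{-t})$, and $d$ is uniformly asymptotic to the angular distance $\varphi$ from $\zeta_j$. Since $\varepsilon L\ll\varepsilon^{1/a}\ll L^{-2/\kappa}$, the contribution of $I_j$ is asymptotic to
$$\frac1{\pi\varepsilon}\int_0^\infty\big(1-e^{-\varepsilon\lambda\varphi^{-a}}\big)\mathrm d\varphi=\frac{\Gamma(1-1/a)}\pi\,\lambda^{1/a}\varepsilon^{1/a-1}.$$
After multiplication by $\varepsilon^\beta$, only the terms with $a=\alpha$ survive. This proves almost sure convergence.

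For convergence in $L^2$, it suffices to bound $\varepsilon^\beta R$ in some $L^s$ with $s>2$. Put $\gamma=1/(2\alpha)<1/2$ and choose $2<s<2/(1-2\gamma)$. By (7) and (14),
$$|T|\le C\min(t,t^\gamma)\,(1+|\tilde\chi|/|\chi|),\qquad t=v|\chi|^2 .$$
Hence $\|T\|_s\le C\min(v,v^\gamma)$. Lemma 6 gives
$$v\le C\varepsilon d^{-\alpha}\tag{17}$$
everywhere. Minkowski's inequality and the substitution $\varphi=\varepsilon^{1/\alpha}x$ yield
$$\|R\|_s\le C\varepsilon^{1/\alpha-1}\int_0^\infty\min(x^{-\alpha},x^{-1/2})\,\mathrm dx\le C\varepsilon^{-\beta}.\qquad∎$$

### 4.3 Proof of Theorem 1(b)

If $\alpha>1$, Proposition 8 gives $\varepsilon^\beta D\to\mathbb EW$. The stated constant follows from
$$\mathbb E|X_j|^{2/\alpha}=A_j^{1/\alpha}\,\Gamma(1+1/\alpha),\qquad\Gamma(1+1/\alpha)\,\Gamma(1-1/\alpha)=\frac{\pi}{\alpha\sin(\pi/\alpha)} .$$

Now let $\alpha\le1$. Put $n=1$ if $\alpha<1$ and $n=2$ if $\alpha=1$. We first estimate $\langle\ell\rangle$, where $\ell=\log(1+\varepsilon\|q\|_2^2)$.

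By Lemma 6(1), the regions $d\le\varepsilon L^2$ and $d\ge1/L$ contribute $O(\varepsilon L^{n-1}\log L)$. Between them, $v\to0$ uniformly and Lemma 6(3) holds uniformly. So a point with $\alpha_j<1$ contributes
$$\frac\varepsilon\pi\int_{\varepsilon L^2}^{1/L}\Big(\frac{\alpha_j}2\tan\frac{\pi\alpha_j}2+o(1)\Big)\frac{\mathrm d\varphi}\varphi=\Big(\frac{\alpha_j}{2\pi}\tan\frac{\pi\alpha_j}2+o(1)\Big)\varepsilon L,$$
and a point with $\alpha_j=1$ contributes
$$(1+o(1))\frac\varepsilon{\pi^2}\int_{\varepsilon L^2}^{1/L}\log\frac1\varphi\,\frac{\mathrm d\varphi}\varphi=\Big(\frac1{2\pi^2}+o(1)\Big)\varepsilon L^2 .$$
Thus $\langle\ell\rangle=(K+o(1))\varepsilon L^n$, where $K$ is the constant in the theorem.

Regard $S=\langle\ell\rangle$ and $D$ as functions of $y=\log(1/r^2)\sim\varepsilon$. By (4), $S(y)=\int_0^yD$. Since $D$ is nonincreasing in $y$,
$$\frac{S(2y)-S(y)}y\le D(y)\le\frac{S(y)}y .$$
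Both bounds equal $(K+o(1))L^n$. ∎

### 4.4 Proof of Theorem 1(a)

If $\alpha<2$, part (b) gives $D=o(\varepsilon^{-1/2})$, and Corollary 3 applies.

For $\alpha\ge2$ we use
$$N-r^2/\varepsilon=(N_0-\mathbb EN_0)-R+\mathcal E .$$

Let $\alpha=2$. Then $\sqrt\varepsilon\,R\to W$ and $\sqrt\varepsilon\,\mathcal E\to0$ in $L^2$. Also $\sqrt\varepsilon\,(N_0-\mathbb EN_0)\Rightarrow\mathcal N/\sqrt2$, and $N_0$ is independent of the $\mathcal P$-measurable variable $W$. This gives the limit law, and (2) gives the variance.

Let $\alpha>2$, so that $\beta>1/2$. Convergence in $L^2$ follows from Theorem 2 and Proposition 8. For almost sure convergence, choose $\theta\in(2/\alpha,1)$. By (17),
$$\langle\ell^{\theta/2}+\ell\rangle\le C\varepsilon^{1/\alpha}\int_0^\infty\Big[\log^{\theta/2}(1+Cx^{-\alpha})+\log(1+Cx^{-\alpha})\Big]\mathrm dx\le C\varepsilon^{1/\alpha}.$$
So (1) gives $\mathbb E(\varepsilon^\beta\mathcal E)^2\le C\varepsilon^\beta$.

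Choose $r_k$ with $\varepsilon_k=k^{-2}$. Since $\sum k^{-2\beta}<\infty$, we have $\varepsilon_k^\beta\mathcal E(r_k)\to0$ almost surely. The variable $N_0(r_k)$ is distributed as a sum of independent Bernoulli variables and has variance at most $k^2$. Bernstein's inequality and the Borel–Cantelli lemma give, almost surely,
$$N_0(r_k)-\mathbb EN_0(r_k)=O(k\log k)=o(k^{2\beta}).$$
With Proposition 8, this proves almost sure convergence along $(r_k)$.

Finally, $N$ is nondecreasing, $\varepsilon_{k+1}/\varepsilon_k\to1$, and $r^2/\varepsilon$ changes by $2k+1=o(k^{2\beta})$ between $r_k$ and $r_{k+1}$. The convergence therefore holds as $r\uparrow1$. ∎

## 5. Proof of Theorem 4

As in [NS] we use residues, but we first change variables so that the poles are explicit.

The Fourier coefficients of $w$ decay exponentially. So $\tilde u(\varphi,\varepsilon)=u(\sqrt{1-\varepsilon}\,e^{i\varphi})$ extends real-analytically across $\varepsilon=0$. By (3),
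$$D(r)=\frac{1-\varepsilon}{2\pi}\int_0^{2\pi}\frac{\partial_\varepsilon\tilde u}{\tilde u}\,\mathrm d\varphi .\tag{18}$$
The integral over the complement of fixed small arcs around the zeros of $w$ is analytic in $\varepsilon$.

Let $\zeta_j=e^{i\varphi_j}$ be a zero of order $2k$. By dominated convergence,
$$\partial_\varepsilon\tilde u(\varphi_j,0)=\lim_{r\uparrow1}\int\frac{w\,\mathrm dm}{|\zeta-r\zeta_j|^2}=A_j>0 .$$
The analytic implicit function theorem gives a local factorization
$$\tilde u=(\varepsilon+\omega(\varphi))\,E(\varphi,\varepsilon),$$
with $\omega$ and $E$ analytic, $E>0$, and $\omega(\varphi)\sim(c_j/A_j)(\varphi-\varphi_j)^{2k}$. Choose an increasing analytic coordinate $s$ with $\omega=s^{2k}$. Write $\mathrm d\varphi/\mathrm ds=\sum_nb_ns^n$, so that $b_0=(A_j/c_j)^{1/(2k)}$.

Since $\partial_\varepsilon\tilde u/\tilde u=(\varepsilon+s^{2k})^{-1}+\partial_\varepsilon E/E$, the integral over a small arc $|s|\le s_0$ equals an analytic function of $\varepsilon$ plus
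$$\int_{-s_0}^{s_0}\frac{\sum_{n\text{ even}}b_ns^n}{\varepsilon+s^{2k}}\,\mathrm ds .$$
The odd terms have dropped out by symmetry.

Close the contour with the upper half of the circle $|s|=s_0$. The integral over this semicircle is analytic for $|\varepsilon|<s_0^{2k}$. The enclosed poles are $\varepsilon^{1/(2k)}e^{i\pi(2l+1)/(2k)}$ for $0\le l<k$. At a pole $s$, the residue of $s^n/(\varepsilon+s^{2k})$ is $-s^{n+1}/(2k\varepsilon)$. For even $n$,
$$\sum_{l=0}^{k-1}e^{i\pi(2l+1)(n+1)/(2k)}=\frac i{\sin\big(\pi(n+1)/(2k)\big)} .$$
The poles therefore contribute
$$\sum_{n\text{ even}}\frac{\pi b_n}{k\sin\big(\pi(n+1)/(2k)\big)}\,\varepsilon^{\frac{n+1}{2k}-1}.$$
This series converges for small $\varepsilon$, because the sines have modulus at least $\sin(\pi/(2k))$. Substituting in (18) and summing over the zeros of $w$ proves the theorem. ∎
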